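\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\U}{\boldsymbol U}
\newcommand{\cJ}{\mathcal J}
\newcommand{\IC}{P^{\mathrm{IC}}_{m,n}}
\newcommand{\dd}{\,\mathrm d}

\title{Sharp Statistical Limits for Condorcet Winning Responses:\\
From Arbitrary Luce Weights to Arbitrarily Many Labelers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When majority comparisons have no ties, Nash learning from human feedback collapses to one response exactly when that response is a Condorcet winner. For $n$ responses and a fixed number $m\ge3$ of labelers following a Luce model with bounded weights, Liu, Long, Shi, Su and Xiao showed that a winner exists with probability $\tilde\Theta(n^{1-m/l})$, where $l=\lceil m/2\rceil$. We remove the logarithmic factors, the bound on the weights, and the restriction to fixed $m$. For fixed $m$ and \emph{arbitrary} weights $\lambda$, the probability has order $(\|\lambda\|_m/\|\lambda\|_l)^m$, and we identify the asymptotic constant. For equal weights and \emph{all} $m$ and $n$, it has order $\sqrt{\min\{m,\log n\}}\,n^{1-m/l}$, and we find its exact asymptotics however $m$ and $n$ tend to infinity. We also prove that equal weights minimize the probability, which confirms for Luce models the Condorcet-winner form of a conjecture of Tsetlin, Regenwetter and Grofman. Finally, with no restriction on $m$, $n$ or $\lambda$, we give a necessary and sufficient condition for the probability to vanish.
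\end{abstract}

\section{Introduction}

Large language models (LLMs) are aligned using comparisons made by human labelers, and these labelers often disagree. Reinforcement learning from human feedback \citep{ouyang} compresses the comparisons into a reward. Nash learning from human feedback (NLHF) \citep{munos} instead seeks an equilibrium of a game in which two policies compete for the labelers' approval. One would like to know whether the resulting policy remains diverse or always gives the same answer.

\citet{liu} reduced this to a question in social choice. In the absence of ties, the unregularized game has a pure equilibrium if and only if some response beats every other response by a strict majority. Write $P_{m,n}(\lambda)$ for the probability of such a \emph{Condorcet winning response} when $m$ labelers rank $n$ responses under the Luce model with weights $\lambda$. With $l=\lceil m/2\rceil$, their main theorem is
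\begin{equation}\label{eq:old}
P_{m,n}(\lambda)=\tilde\Theta\big(n^{1-m/l}\big)\qquad\text{for fixed $m\ge3$ and weights in a fixed interval }[A,B].
\end{equation}
Its upper and lower bounds differ by a factor of order $(\log n)^{m+2m/l}$. Its hypotheses exclude heavy-tailed weights and large panels, and \citet{liu} pose the regime $m,n\to\infty$ as an open question.

\subsection{A Sharp Rate for Arbitrary Weights}
For fixed $m$, we show that the probability is governed by the single quantity
\[
\Delta=\big(\|\lambda\|_m/\|\lambda\|_l\big)^m .
\]
It has order $\Delta$ for every weight vector, and it is asymptotic to an explicit multiple of $\Delta$ whenever $\Delta\to0$ (Theorem~\ref{thm:weights}). For bounded weights this replaces \eqref{eq:old} by an asymptotic equality.

\subsection{A Sharp Rate for Arbitrarily Many Labelers}
Equal weights give the impartial culture (IC). Here we determine the probability up to absolute constants for all $m$ and $n$, and asymptotically whenever $m,n\to\infty$ (Theorem~\ref{thm:ic}). The transition between small and large panels occurs at $m\asymp\log n$. No Luce model has a smaller probability than IC (Theorem~\ref{thm:mono}). For general $(m,n,\lambda)$, we find $\log(e/P_{m,n}(\lambda))$ up to an absolute constant factor (Theorem~\ref{thm:all}). In particular, we obtain the sharp panel size at which bounded weights stop guaranteeing diversity (Corollary~\ref{cor:bounded}).

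\subsection{Technical Contributions}
Given the scores of one response, a rival obtains at least $l$ votes with some probability $Q$. Our central estimate bounds the density of $Q$ near zero, uniformly in $m$. We obtain it by shifting the log-odds of all labelers together until the expected vote is exactly $l$. The Jacobian of this shift contains a factor $Q^2$, which accounts for the exponent at every panel size. A thinning inequality transfers the estimate to unequal weights. The extremality of IC comes from a separate calculation with a pivotal labeler.

\subsection{Related Work}
Under IC, \citet{may} found the asymptotics for three voters and stated the formula $\sqrt{8\pi\log n}/n$ for an infinite electorate. \citet{sauermann} found the asymptotics for every fixed odd $m$. Our constant $K_m$ is hers, and we use her device of conditioning on the winner's scores, in the exponential form of \citet{liu}. \citet{pittel} compared the probability with its infinite-electorate limit when $m\gg n^4$ and asked whether this condition can be relaxed.\footnote{That preprint also asserts that the limit decays superpolynomially in $n$. This is incompatible with May's formula and with Theorem~\ref{thm:ic}, and we do not use it.} \citet{berchenko} settled the conjectures of \citet{liu} on the Smith set under IC with fixed odd $m$.

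\citet{kim} proved Kelly's conjectures that the IC probability decreases in $n$ and in odd $m$. They use log-odds coordinates with a squared tie probability in the Jacobian, and our formula \eqref{eq:jac} is a variant of theirs. Tilting to estimate a tail is classical \citep{bahadur}. \citet{tsetlin} conjectured that IC is the worst case for majority cycles among cultures with a transitive majority relation, and proved this for three candidates and an infinite electorate. Some restriction on the culture is necessary \citep{sauermann}.

Section~\ref{sec:results} states the results. Section~\ref{sec:Q} studies $Q$. Sections~\ref{sec:weights}--\ref{sec:all} prove the four theorems, and Section~\ref{sec:discuss} describes what remains open. Two auxiliary lemmas are proved in the appendix.

\section{Probability of a Condorcet Winning Response}\label{sec:results}

\subsection{Preliminaries}
Throughout, $m\ge3$, $n\ge2$, $l=\lceil m/2\rceil$ and $\gamma=m/l\in[3/2,2]$. The letters $c,C$ denote positive absolute constants that may change from line to line. The notation $\asymp$ hides only absolute constants unless it has a subscript. We write $\sigma_l$ for the $l$-th elementary symmetric polynomial in $m$ variables.

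\begin{assumption}[Luce Model]
Responses $y_1,\dots,y_n$ have weights $\lambda_1\ge\dots\ge\lambda_n>0$. Independently of the others, each of $m$ labelers builds a ranking from the top, choosing among the remaining responses with probabilities proportional to their weights.
\end{assumption}

Response $y_i$ is a Condorcet winning response exactly when no rival is ranked above it by $l$ or more labelers. Let $p_i$ be the probability of this event, so that $P_{m,n}(\lambda)=\sum_ip_i$. For equal weights we write $\IC$. When $m$ is odd there are no ties, and $P_{m,n}(\lambda)$ is the probability that NLHF collapses.

\subsection{Arbitrary Weights}
Put $w_i=\lambda_i^l/\sum_k\lambda_k^l$. Then $\Delta=\sum_iw_i^\gamma$ and $w_1^\gamma\le\Delta\le w_1^{\gamma-1}$. Define
\[
K_m=\int_{(0,\infty)^m}e^{-\sigma_l(v)}\dd v,
\]
which is finite because $l<m$ \citep[Lemma 3]{sauermann}.

\begin{theorem}\label{thm:weights}
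For all $m$, $n$ and $\lambda$,
\[
\tfrac12\,9^{-m}\Delta\le P_{m,n}(\lambda)\le C\sqrt{\min\{m,\log n\}}\;\Delta .
\]
If $m$ is fixed, then $P_{m,n}(\lambda)=(K_m+o(1))\Delta$ along every sequence of weight vectors with $\Delta\to0$.
\end{theorem}

For fixed $m$, the probability therefore vanishes if and only if $w_1\to0$.

\begin{example}[Zipf weights]
If $\lambda_i=i^{-\alpha}$ and $m$ is fixed, then
\[
P_{m,n}(\lambda)\asymp_{m,\alpha}
\begin{cases}
n^{1-\gamma},&0\le\alpha<1/m,\\
n^{1-\gamma}\log n,&\alpha=1/m,\\
n^{\alpha m-\gamma},&1/m<\alpha<1/l,\\
(\log n)^{-\gamma},&\alpha=1/l,\\
1,&\alpha>1/l.
\end{cases}
\]
\end{example}

\subsection{Impartial Culture}
Define
\[
\Psi_{m,n}=\sqrt{\min\{m,\log n\}}\;n^{1-m/l},\qquad I(\theta)=\frac\theta2\coth\frac\theta2-1 .
\]

\begin{theorem}\label{thm:ic}
For all $m$ and $n$, we have $\IC\asymp\Psi_{m,n}$. Let $\theta_*>0$ solve $mI(\theta_*)=\log n$. If $m,n\to\infty$ at arbitrary relative rates, then
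\[
\IC\sim\sqrt{\frac{\pi m}{54}}\;\frac{(1-e^{-\theta_*})^2}{I'(\theta_*)}\;e^{(2l-m)(\theta_*-2I(\theta_*))}\;n^{1-m/l}.
\]
\end{theorem}

For $m\gg\log n$ the formula reduces to May's $\sqrt{8\pi\log n}/n$. For $m\ll\log n$ it reduces to $e^{2(2l-m)}\sqrt{2\pi m/27}\,n^{1-m/l}$. The next theorem makes these estimates lower bounds for every Luce model.

\begin{theorem}\label{thm:mono}
If $\lambda'_k/\lambda'_{k+1}\ge\lambda_k/\lambda_{k+1}\ge1$ for all $k<n$, then $P_{m,n}(\lambda')\ge P_{m,n}(\lambda)$. In particular, $P_{m,n}(\lambda)\ge\IC$ for all $m$, $n$ and $\lambda$.
\end{theorem}

\subsection{The Whole Range of Parameters}
When $m$ grows, $\Delta$ need not give the right order. Take $m=n$ and $\lambda=(1+m^{-2/3},1,\dots,1)$. Then $\Delta\to1$. However, the Kullback--Leibler divergence of this model from IC is $O(m^{-1/3})$, so $P_{m,n}(\lambda)\to0$.

To cover all cases, let $U\sim\operatorname{Exp}(1)$, and for $a>0$ and $\theta\ge0$ define
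\[
\varphi_{\theta,a}(u)=\log\big(1+(e^\theta-1)(1-e^{-au})\big),\qquad
\Phi_\theta(a)=\E\varphi_{\theta,a}(U),\qquad
\cJ(a)=\max_{\theta\ge0}\{l\theta-m\Phi_\theta(a)\}.
\]
We check in Section~\ref{sec:all} that there is a unique $\tau>0$ with
\begin{equation}\label{eq:tau}
\sum_{k=1}^ne^{-\cJ(\lambda_k/\tau)}=1 .
\end{equation}
Roughly, $\tau$ is the weight that a new response would need in order to beat all the others with constant probability.

\begin{theorem}\label{thm:all}
Let $t=\max\{0,\log(\tau/\lambda_1)\}$ and $T=m\min\{t,t^2\}$. For all $m$, $n$ and $\lambda$,
\[
ce^{-CT}\le P_{m,n}(\lambda)\le Ce^{-cT}.
\]
Hence, along any sequence of parameters, $P_{m,n}(\lambda)\to0$ if and only if $\sqrt m\,\log(\tau/\lambda_1)\to+\infty$.
\end{theorem}

For $0<a<1$, put $\jmath(a)=\max_{\theta\ge0}\{\theta/2-\Phi_\theta(a)\}>0$.

\begin{corollary}\label{cor:bounded}
Fix $0<A<B$ and $\epsilon>0$. For all $m$, $n$ and all weights in $[A,B]$,
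\[
c\,\Psi_{m,n}\le P_{m,n}(\lambda)\le C(B/A)^{m-l}\,\Psi_{m,n}.
\]
Let $n\to\infty$ and $m_*=\log n/\jmath(A/B)$. If $m\le(1-\epsilon)m_*$, then $P_{m,n}(\lambda)\to0$ uniformly over weights in $[A,B]$. If $m\ge(1+\epsilon)m_*$, then $P_{m,n}(B,A,\dots,A)\to1$.
\end{corollary}

\section{Distribution of the Majority Probability}\label{sec:Q}

For $x\in[0,1]^m$, let $S$ be, under $\P_x$, a sum of independent Bernoulli variables with means $x_1,\dots,x_m$. Define
\[
Q(x)=\P_x(S\ge l),\qquad h(u)=Q(1-e^{-u_1},\dots,1-e^{-u_m}).
\]
Both functions are symmetric and increasing. A Luce ranking can be generated by sorting independent $\operatorname{Exp}(\lambda_k)$ scores in increasing order \citep{liu}. Conditioning on the scores of $y_i$ gives
\begin{equation}\label{eq:pi}
p_i=\E\prod_{k\ne i}\big(1-h(\lambda_k\U/\lambda_i)\big),
\end{equation}
where $\U=(U_1,\dots,U_m)$ has independent $\operatorname{Exp}(1)$ coordinates. Considering sets of $l$ successes gives
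\begin{equation}\label{eq:sigma}
\max\Big\{\tbinom ml^{-1},\ \prod_j(1-x_j)\Big\}\,\sigma_l(x)\le Q(x)\le\sigma_l(x).
\end{equation}
Keeping each success independently with probability $a\in[0,1]$ shows that $Q(ax)\ge a^lQ(x)$. Since $1-e^{-au}\ge a(1-e^{-u})$, it follows that
\begin{equation}\label{eq:thin}
h(au)\ge a^lh(u)\qquad(0\le a\le1).
\end{equation}

We use two classical facts about $S$.
\begin{enumerate}
\item[(F1)] If $\E S$ is an integer, then $S$ is unimodal and $\E S$ is both a mode and a median \citep{darroch,jogdeo}.
\item[(F2)] If $V=\operatorname{Var}S$, then $\sup_k\big|\sqrt{2\pi V}\,\P(S=k)-e^{-(k-\E S)^2/2V}\big|\le C/\sqrt V$. This is Platonov's local limit theorem; see \citet{pitman}.
\end{enumerate}

\paragraph{Step 1: a change of variables.}
Let $\Sigma=\{z\in(0,1)^m:\sum_jz_j=l\}$, with the measure $\mathrm dz=\mathrm dz_1\cdots\mathrm dz_{m-1}$. For $z\in\Sigma$ and $\theta\in\mathbb R$, put
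\[
\eta=1-e^{-\theta},\qquad d_j=1-\eta z_j,\qquad x_j=z_je^{-\theta}/d_j .
\]
The odds of $x_j$ are $e^{-\theta}$ times those of $z_j$, so $(z,\theta)\mapsto x$ is a bijection onto $(0,1)^m$. For fixed $z$, the value $Q(x)$ decreases strictly from $1$ to $0$ as $\theta$ increases. Define
\[
V=\sum_jz_j(1-z_j),\quad b_k=\P_z(S=l+k),\quad R=\sum_{k\ge0}b_ke^{-k\theta},\quad G=l\theta+\sum_j\log d_j,\quad D=-\partial_\theta\log Q(x).
\]
Since $\P_x(S=k)=e^{-k\theta}\P_z(S=k)/\prod_jd_j$, we have
\begin{equation}\label{eq:QG}
Q(x)=e^{-G}R,\qquad G':=\partial_\theta G=l-\sum_jx_j=\eta\sum_j\frac{z_j(1-z_j)}{1-\eta z_j}.
\end{equation}
At $\theta=0$ the Jacobian of $(z,\theta)\mapsto x$ has absolute value $V$, as one sees by replacing the coordinate $x_m$ with $\sum_jx_j$. The maps that multiply all odds by $e^{-\theta}$ form a one-parameter group on the cube, with Jacobians $\prod_je^{-\theta}d_j^{-2}$. Writing $\kappa=2l-m\in\{0,1\}$, we obtain
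\begin{equation}\label{eq:jac}
\mathrm dx=Ve^{-m\theta}\prod_jd_j^{-2}\dd\theta\dd z=Q(x)^2\,\frac{Ve^{\kappa\theta}}{R^2}\dd\theta\dd z .
\end{equation}

\begin{lemma}\label{lem:tilt}
For $z\in\Sigma$ and $\theta>0$,
\[
G'\ge V\eta,\qquad G\ge\frac{V\eta^2}2,\qquad \frac1{8(1+\eta\sqrt V)}\le R\le1,\qquad G'\le D\le G'+\frac1\eta .
\]
Moreover, for every $x\in(0,1)^m$, the quantity $J(x)=\max_{\vartheta\ge0}\{l\vartheta-\sum_j\log(1+(e^\vartheta-1)x_j)\}$ satisfies
\begin{equation}\label{eq:chernoff}
\frac{e^{-J(x)}}{8\big(1+\sqrt{\min\{m,2J(x)\}}\big)}\le Q(x)\le e^{-J(x)} .
\end{equation}
\end{lemma}

\begin{proof}
The first inequality follows from \eqref{eq:QG}. Integrating it and using $\mathrm d\eta/\mathrm d\theta\le1$ gives the second.

Clearly $R\le1$. By (F1), the sequence $(b_k)_{k\ge0}$ is nonincreasing and has sum at least $1/2$. For $k_0=\lceil2\sqrt V\rceil$, Chebyshev's inequality gives $\sum_{k<k_0}b_k\ge1/4$. Two nonincreasing sequences are positively correlated, so
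\[
R\ge\frac1{4k_0}\sum_{k<k_0}(1-\eta)^k\ge\frac1{4(1+k_0\eta)}\ge\frac1{8(1+\eta\sqrt V)} .
\]
Next, $D-G'=R^{-1}\sum_{r\ge1}\sum_{k\ge r}b_ke^{-k\theta}$, which lies between $0$ and $\sum_{r\ge1}e^{-r\theta}\le1/\eta$.

Finally, write $x=x(z,\theta)$. If $\theta>0$, the concave function defining $J(x)$ is stationary at $\vartheta=\theta$, where it equals $G$. Then \eqref{eq:chernoff} follows from $V\eta^2\le\min\{m,2G\}$. If $\theta\le0$, then $J(x)=0$, and $Q(x)\ge1/2$ by (F1).
\end{proof}

\paragraph{Step 2: a density bound.}
The following lemma is proved in the appendix.

\begin{lemma}\label{lem:slice}
The total mass $|\Sigma|$ satisfies $|\Sigma|\asymp m^{-1/2}$, and $|\Sigma|\sim\sqrt{6/(\pi m)}$ as $m\to\infty$. Let $Z$ be uniform on $\Sigma$, and put $\Pi(z)=\prod_j(1-z_j)^{-1/l}$. Then $\E\,\Pi(Z)^{5/4}\le C$ and
\[
\E\sup_\varphi\Big|\frac1m\sum_j\varphi(Z_j)-\int_0^1\varphi\Big|\le\frac C{\sqrt m},
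\]
where the supremum is over $C^1$ functions on $[0,1)$ with $|\varphi'(s)|\le2/(1-s)$.
\end{lemma}

Let $f$ be the density of $h(\U)$, or equivalently of $Q(X)$ with $X$ uniform on the cube. In \eqref{eq:jac}, substitute $\varepsilon=Q(x)$ for $\theta$, and use $e^{l\theta}=R/(\varepsilon\prod_jd_j)$ and $2-\kappa/l=\gamma$. This gives
\begin{equation}\label{eq:density}
f(\varepsilon)=\varepsilon^{\gamma-1}\,|\Sigma|\;\E\,Y_\varepsilon,\qquad Y_\varepsilon=\frac V{R^2D}\Big(\frac R{\prod_jd_j}\Big)^{\kappa/l},
\end{equation}
where $Y_\varepsilon$ is evaluated at $z=Z$ and at the unique $\theta$ with $Q(x)=\varepsilon$.

\begin{proposition}\label{prop:density}
For $0<\varepsilon\le1/4$ and $L=\log(1/\varepsilon)$,
\begin{equation}\label{eq:Y}
Y_\varepsilon\le C\sqrt{m\min\{m,L\}}\;\Pi(Z),\qquad f(\varepsilon)\le C\varepsilon^{\gamma-1}\sqrt{\min\{m,L\}} .
\end{equation}
Consequently, for $N\ge1$,
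\begin{equation}\label{eq:laplace}
\E e^{-Nh(\U)}\le C\sqrt{\min\{m,\log(eN)\}}\;N^{-\gamma}.
\end{equation}
\end{proposition}

\begin{proof}
At $\theta=0$ we have $Q\ge1/2$, and everywhere $|\partial_\theta Q|=|\operatorname{Cov}_x(S,\mathbf 1_{S\ge l})|\le\sqrt m/4$. Thus $Q=\varepsilon$ forces $\theta\ge1/\sqrt m$, and hence $\eta\ge1/(2\sqrt m)$. Also $L\ge G\ge V\eta^2/2$. By Lemma~\ref{lem:tilt},
\[
\frac V{R^2D}\le128\Big(\frac1\eta+V\eta\Big)\le C\sqrt{m\min\{m,L\}} .
\]
The other factor of $Y_\varepsilon$ is at most $\Pi(Z)$. Lemma~\ref{lem:slice} now gives \eqref{eq:Y}.

For \eqref{eq:laplace}, values $h(\U)>1/4$ contribute at most $e^{-N/4}$. On the remaining range, substitute $\varepsilon=s/N$ and use $\min\{m,\log(N/s)\}\le(1+|\log s|)\min\{m,\log(eN)\}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:weights}}\label{sec:weights}

Normalize the weights so that $\sum_k\lambda_k^l=1$. Then $w_k=\lambda_k^l$ and $\Delta=\sum_k\lambda_k^m$. Let $i_*$ be the least index with $\sum_{k\le i_*}w_k\ge1/2$. We also have $\sum_{k\ge i_*}w_k\ge1/2$.

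\paragraph{Step 1: the lower bound.}
The event $\max_jU_j\le\lambda_i/8$ has probability at least $(\lambda_i/9)^m$. On this event, \eqref{eq:sigma} gives $\sum_kh(\lambda_k\U/\lambda_i)\le\binom ml8^{-l}\le1/2$. By \eqref{eq:pi}, $p_i\ge\frac12(\lambda_i/9)^m$. Summing over $i$ proves the bound.

\paragraph{Step 2: the upper bound.}
Let $N_i=\sum_k\min\{1,\lambda_k/\lambda_i\}^l$, so that $i\le N_i\le n$. By \eqref{eq:pi}, \eqref{eq:thin} and \eqref{eq:laplace},
\begin{equation}\label{eq:Ni}
p_i\le\E e^{-(N_i-1)h(\U)}\le C\sqrt{\min\{m,\log(eN_i)\}}\;N_i^{-\gamma}.
\end{equation}
For $i\le i_*$ we have $N_i\ge1/(2w_i)$, so $\sum_{i\le i_*}N_i^{-\gamma}\le4\Delta$. Convexity gives $\Delta\ge i_*(2i_*)^{-\gamma}$, and therefore
\[
\sum_{i>i_*}N_i^{-\gamma}\le\sum_{i>i_*}i^{-\gamma}\le2i_*^{1-\gamma}\le8\Delta .
\]
Summing \eqref{eq:Ni} proves the bound.

\paragraph{Step 3: the constant.}
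Fix $m$ and $\delta\in(0,1)$, and let $\Delta\to0$, so that $\lambda_1\to0$. Define
\[
p_i(\mu)=\E\prod_{k\ne i}\big(1-h(\lambda_k\U/\mu)\big).
\]
This function increases with $\mu$, and $p_i(\lambda_i)=p_i$. We claim that
\begin{equation}\label{eq:claim}
p_i(\mu)=(K_m+o(1))\mu^m\qquad\text{uniformly in $i$ and in }\mu\in[\delta\lambda_{i_*},\lambda_1].
\end{equation}
The substitution $v_j=(1-e^{-U_j})/\mu$ gives
\[
\frac{p_i(\mu)}{\mu^m}=\int_{(0,1/\mu)^m}\prod_{k\ne i}\big(1-h(\lambda_ku)\big)\dd v,\qquad u_j=-\frac{\log(1-\mu v_j)}\mu .
\]
Take any sequence of admissible pairs $(i,\mu)$. For fixed $v$ we have $u\to v$, and \eqref{eq:sigma} gives $h(\lambda_ku)\sim\lambda_k^l\sigma_l(v)$ uniformly in $k$. So the integrand tends to $e^{-\sigma_l(v)}$. For $k\ge i_*$ we have $\delta\lambda_k\le\mu$, and hence
\[
h(\lambda_ku)\ge h(\delta\lambda_ku)\ge(\delta\lambda_k/\mu)^lQ(\mu v)\ge\delta^lw_k\,\sigma_l(v)\big/\tbinom ml .
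\]
The integrand is therefore at most $\exp\big(1-\delta^l\sigma_l(v)/(2\binom ml)\big)$, which is integrable. Dominated convergence proves \eqref{eq:claim}.

Call $i$ \emph{light} if $\lambda_i<\delta\lambda_{i_*}$, and put $b=(\delta\lambda_{i_*})^l$. Since $\Delta\ge\lambda_{i_*}^{m-l}/2$, we have $b^{\gamma-1}\le2\delta\Delta$. The light indices contribute at most $b^{\gamma-1}\sum_iw_i\le2\delta\Delta$ to $\Delta$. By \eqref{eq:Ni}, and by \eqref{eq:claim} at $\mu=\delta\lambda_{i_*}$, they eventually contribute at most
\[
O_m(1)\sum_{i\ge1}\min\{i^{-\gamma},b^\gamma\}=O_m(b^{\gamma-1})=O_m(\delta\Delta)
\]
to $P_{m,n}(\lambda)$. Every other index has $p_i=(K_m+o(1))\lambda_i^m$. Thus $\limsup|P_{m,n}(\lambda)/\Delta-K_m|=O_m(\delta)$, and we let $\delta\to0$. \qed

\section{Proof of Theorem~\ref{thm:ic}}\label{sec:ic}

Direct integration and differentiation give, with $\eta=1-e^{-\theta}$,
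\[
I(\theta)=\frac\theta2+\int_0^1\log(1-\eta s)\dd s,\qquad I'(\theta)=\eta M(\eta),\qquad M(\eta)=\int_0^1\frac{s(1-s)}{1-\eta s}\dd s .
\]
The function $M$ is continuous and increasing on $[0,1]$, with values in $[1/6,1/2]$. So $I$ is convex, $I(0)=0$, and $\eta^2\asymp\min\{1,I(\theta)\}$. Likewise, $\theta-2I(\theta)$ extends to a continuous function of $\eta\in[0,1]$. Put $\eta_*=1-e^{-\theta_*}$ and
\[
H=\sqrt{\frac{\pi m}{54}}\,\frac{\eta_*}{M(\eta_*)}\,e^{\kappa(\theta_*-2I(\theta_*))}\asymp\sqrt m\,\eta_*\asymp\sqrt{\min\{m,\log n\}} .
\]
The asymptotic formula to be proved is $\IC\sim Hn^{1-\gamma}$.

\paragraph{Step 1: the density at scale $1/n$.}
Let $m,n\to\infty$, fix $s>0$, and put $\varepsilon=s/n$. Limits of random quantities in this step hold in probability over $Z$.

For every $\eta\in[0,1]$, Lemma~\ref{lem:slice} applies to $z\mapsto z(1-z)/(1-\eta z)$ and to $z\mapsto\log(1-\eta z)$. With \eqref{eq:QG}, it shows that $V\sim m/6$, and that
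\[
G'\sim mI'(\theta),\qquad G\sim mI(\theta)\qquad\text{uniformly in }\theta>0 .
\]
Now let $\theta$ solve $Q=\varepsilon$. Lemma~\ref{lem:tilt} gives
\[
G\le\log(n/s)\le G+\log\big(8(1+\sqrt{2G})\big),
\]
so $G\sim\log n$ and $I(\theta)\sim I(\theta_*)$. Convexity of $I$ gives $\theta\sim\theta_*$, and concavity of $1-e^{-\theta}$ then gives $\eta\sim\eta_*$. In particular $\eta\sqrt m\to\infty$, and Lemma~\ref{lem:tilt} yields $D\sim m\eta_*M(\eta_*)$.

The geometric distribution with masses $\eta(1-\eta)^k$ has mean at most $1/\eta=o(\sqrt V)$. By (F2),
\[
R\,\eta\sqrt{2\pi V}=\sum_{k\ge0}\eta(1-\eta)^k\big(e^{-k^2/2V}+O(V^{-1/2})\big)\to1 .
\]
Finally, $R^{1/l}\to1$ because $c/\sqrt m\le R\le1$. Since $m/l\to2$, we also have
\[
-\frac1l\sum_j\log d_j=\theta_*-2I(\theta_*)+o(1).
\]
Combining these estimates,
\[
Y_\varepsilon\sim\frac{\pi m\,\eta_*}{18M(\eta_*)}\,e^{\kappa(\theta_*-2I(\theta_*))}.
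\]
For large $n$, \eqref{eq:Y} bounds the ratio of the two sides by $C\,\Pi(Z)$. This is uniformly integrable by Lemma~\ref{lem:slice}. Taking expectations in \eqref{eq:density} gives $f(s/n)\sim H(s/n)^{\gamma-1}$.

\paragraph{Step 2: integration.}
By \eqref{eq:pi},
\[
\IC=n\,\E(1-h(\U))^{n-1}=\int_0^{n/4}\Big(1-\frac sn\Big)^{n-1}f\Big(\frac sn\Big)\dd s+O\big(n(3/4)^n\big).
\]
Divide by $Hn^{1-\gamma}$. By \eqref{eq:Y}, the integrand is then at most $Ce^{-s/2}(\sqrt s+s)\sqrt{1+|\log s|}$. By Step~1 and $\gamma\to2$, it tends to $se^{-s}$. Dominated convergence gives $\IC\sim Hn^{1-\gamma}$.

\paragraph{Step 3: uniform bounds.}
The upper bound $\IC\le C\Psi_{m,n}$ is contained in Theorem~\ref{thm:weights}. Suppose that $\IC/\Psi_{m,n}\to0$ along some sequence. After passing to a subsequence, each of $m$ and $n$ is constant or tends to infinity. Theorem~\ref{thm:weights} rules out constant $m$, and Step~2 rules out $m,n\to\infty$. If $n$ is constant, note that $\E h(\U)=\P(\operatorname{Bin}(m,1/2)\ge l)\le3/4$. Jensen's inequality gives $\IC\ge n4^{1-n}$, whereas $\Psi_{m,n}\le\sqrt{\log n}$. This is again a contradiction. \qed

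\section{Proof of Theorem~\ref{thm:mono}}\label{sec:mono}

Each $p_i$ is a smooth function of the weights and is homogeneous of degree zero. For $k\ne i$, put $a_{ik}=-\lambda_k\,\partial p_i/\partial\lambda_k$.

\begin{lemma}\label{lem:pivot}
If $\lambda_i\ge\lambda_k$, then $a_{ik}\ge a_{ki}$.
\end{lemma}

\begin{proof}
Let $\nu=\lambda_i+\lambda_k$ and $W(u)=\prod_{r\ne i,k}(1-h(\lambda_ru))$. The function $W$ is symmetric and nonincreasing, and
\[
p_i=\int W(u)\big(1-h(\lambda_ku)\big)\prod_j\lambda_ie^{-\lambda_iu_j}\dd u .
\]
The derivative $\partial Q/\partial x_j$ is the probability of exactly $l-1$ successes among the other $m-1$ trials. Differentiating under the integral and using symmetry gives
\[
a_{ik}=m\binom{m-1}{l-1}\int W(u)\;\lambda_i\lambda_ku_1e^{-\nu u_1}\prod_{j=2}^l\lambda_i\big(e^{-\lambda_iu_j}-e^{-\nu u_j}\big)\prod_{j=l+1}^m\lambda_ie^{-\nu u_j}\dd u .
\]
Let $\U'$ be an independent copy of $\U$. Define a random vector $\xi(\mu)$ by
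\[
\xi_1=\frac{U_1+U_1'}\nu,\qquad \xi_j=\frac{U_j}\nu+\frac{U_j'}\mu\quad(2\le j\le l),\qquad \xi_j=\frac{U_j}\nu\quad(j>l).
\]
The three kinds of factors in the integral are the densities of the corresponding coordinates of $\xi(\lambda_i)$, multiplied by $\lambda_i\lambda_k/\nu^2$, $\lambda_k/\nu$ and $\lambda_i/\nu$ respectively. Therefore
\[
a_{ik}=m\binom{m-1}{l-1}\Big(\frac{\lambda_i}\nu\Big)^{m-l+1}\Big(\frac{\lambda_k}\nu\Big)^l\,\E W(\xi(\lambda_i)).
\]
Exchanging $i$ and $k$ leaves $W$ and $\nu$ unchanged. The lemma follows because $m-l+1\ge l$ and $\xi(\lambda_i)\le\xi(\lambda_k)$ coordinatewise.
\end{proof}

Let $v_k=\log(\lambda_k'/\lambda_k)$, which is nonincreasing in $k$. The weights $\lambda_k(s)=\lambda_ke^{sv_k}$ remain ordered for $0\le s\le1$. Homogeneity gives $\lambda_i\,\partial p_i/\partial\lambda_i=\sum_{k\ne i}a_{ik}$. With all terms evaluated at $\lambda(s)$, we conclude that
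\[
\frac{\mathrm d}{\mathrm ds}P_{m,n}(\lambda(s))=\sum_{i\ne k}(v_i-v_k)a_{ik}=\sum_{i<k}(v_i-v_k)(a_{ik}-a_{ki})\ge0 .
\]
This proves the theorem. \qed

\section{Proof of Theorem~\ref{thm:all}}\label{sec:all}

We begin with some properties of $\cJ$. Since $\Phi_\theta(a)\ge\theta+\E\log(1-e^{-aU})$ and $l/m\le2/3$, the maximizing $\theta$ is bounded, uniformly in $m$ and locally uniformly in $a$. Hence $\cJ$ is continuous and nonincreasing, and it is strictly decreasing where it is positive. The function $l\theta-m\Phi_\theta(a)$ is concave in $\theta$, with slope $l-ma/(1+a)$ at zero. So $\cJ(a)>0$ exactly when $a<l/(m-l)$. For $a\le1$, the choice $e^\theta=1/a$ gives $\Phi_\theta(a)\le\log2$ by Jensen's inequality. Thus
\begin{equation}\label{eq:4a}
e^{-\cJ(a)}\le(4a)^l\qquad\text{for all }a>0 .
\end{equation}
These facts show that \eqref{eq:tau} has a unique solution. Put $q_k=e^{-\cJ(\lambda_k/\tau)}$, so that $q_1\ge q_2\ge\cdots$ and $\sum_kq_k=1$. The same arguments show that $\jmath$ is positive and continuous on $(0,1)$, and that $\cJ(a)=m\jmath(a)+O_a(1)$ there.

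Write $\beta(\theta,a)=\min\{1,(e^\theta-1)a\}$ and $\hat J(a)=J(1-e^{-aU_1},\dots,1-e^{-aU_m})$. The next lemma, proved in the appendix, compares $\hat J$ with $\cJ$ for all $a$ simultaneously.

\begin{lemma}\label{lem:compare}
There are absolute constants $c_0,c_1>0$ and a random variable $\zeta=\zeta(\U)\ge0$ with the following properties.
\begin{enumerate}
\item[(a)] $\E\zeta\le C/\sqrt m$, and $\P(\zeta>c_1r)\le Ce^{-cmr^2}$ for $0\le r\le1$.
\item[(b)] If $r\ge0$ and $ae^r\le1$, then $\Phi_\theta(ae^r)-\Phi_\theta(a)\ge c_0r\beta(\theta,a)$.
\item[(c)] On the event $\zeta\le c_1r$, we have $\hat J(a)\ge\cJ(ae^r)$ for all $a\le e^{-r}$. If also $r\le1$, then $\hat J(a)\le\cJ(ae^{-r})$ for all $a\le1$.
\end{enumerate}
\end{lemma}

\paragraph{Step 1: the lower bound.}
Choose $r=C/\sqrt m$ so that $\P(\zeta\le c_1r)\ge1/2$. Put
\[
t'=t+r,\qquad \tau'=\lambda_1e^{t'},\qquad \mathcal A=\{u:\zeta(\tau'u)\le c_1r\}.
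\]
Note that $\lambda_ke^r/\tau'\le\min\{1,\lambda_k/\tau\}$. For $u\in\mathcal A$, Lemma~\ref{lem:compare}(c) and \eqref{eq:chernoff} therefore give $h(\lambda_ku)\le q_k$ for all $k$. Since $q_k\le1/2$ for $k\ge2$, we have $\prod_{k\ge2}(1-q_k)\ge1/4$. Hence $p_1\ge\frac14\P(\U/\lambda_1\in\mathcal A)$.

The Kullback--Leibler divergence of the law of $\U/\tau'$ from that of $\U/\lambda_1$ is
\[
m(t'+e^{-t'}-1)\le m\min\{t',t'^2\}\le C(T+1).
\]
Since $\P(\U/\tau'\in\mathcal A)\ge1/2$, the data processing inequality shows that this divergence is at least $-\frac12\log\P(\U/\lambda_1\in\mathcal A)-\log2$. It follows that $P_{m,n}(\lambda)\ge p_1\ge ce^{-CT}$.

\paragraph{Step 2: the upper bound for $t\ge3$.}
Equations \eqref{eq:tau} and \eqref{eq:4a} give $w_1\le(4e^{-t})^l$. So $\Delta\le(4e^{-t})^{m-l}\le e^{-mt/6}$. Theorem~\ref{thm:weights} yields $P_{m,n}(\lambda)\le C\sqrt m\,e^{-mt/6}\le Ce^{-cT}$.

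\paragraph{Step 3: the upper bound for $t<3$.}
Formula \eqref{eq:pi} shows that $p_i\le p_1$, and \eqref{eq:Ni} shows that $p_i\le Ci^{-4/3}$. Summing the smaller of the two bounds gives $P_{m,n}(\lambda)\le Cp_1^{1/4}$. Put $r=t/3$. It suffices to prove $p_1\le Ce^{-cmr^2}$, and we may assume $mr^2\ge1$.

Fix $k$ and set $a=e^{-r}\lambda_k/\lambda_1=e^{2r}\lambda_k/\tau\le e^{-r}$. Let $\theta>0$ attain $\cJ(a)$, and write $\beta=\beta(\theta,a)$ and $X=1-e^{-aU}$. Stationarity gives
\[
\frac lm=\E\frac{e^\theta X}{1+(e^\theta-1)X}\le e^\theta\,\E X\le\frac a{1+a}+(e^\theta-1)a,
\]
and hence
\begin{equation}\label{eq:beta}
\beta\ge\frac lm-\frac a{1+a}\ge\frac{1-a}{2(1+a)}\ge\frac r8 .
\end{equation}
If $\beta<1/6$, then \eqref{eq:beta} forces $a>1/2$, so $\theta\le\beta/a\le2\beta$. Concavity in $\theta$ then gives $\cJ(a)\le\theta\,(l-ma/(1+a))\le2m\beta^2$. Whatever the value of $\beta$, we therefore have
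\[
\min\{m,2\cJ(a)\}\le36m\beta^2 .
\]
Using the same $\theta$ in the definition of $\cJ(ae^{-2r})$, Lemma~\ref{lem:compare}(b) gives
\[
-\log q_k=\cJ(ae^{-2r})\ge\cJ(a)+cmr\beta .
\]

On the event $\zeta\le c_1r$, Lemma~\ref{lem:compare}(c) gives $\hat J(\lambda_k/\lambda_1)\le\cJ(a)$. The lower bound in \eqref{eq:chernoff} decreases with $J$, so
\[
h(\lambda_k\U/\lambda_1)\ge\frac{e^{-\cJ(a)}}{8(1+6\sqrt m\,\beta)}\ge q_k\,\frac{e^{cmr\beta}}{8(1+6\sqrt m\,\beta)}\ge c\,q_k\,e^{cmr^2}.
\]
In the last inequality, half of the exponent absorbs the denominator because $mr\beta\ge\sqrt m\,\beta$, and \eqref{eq:beta} bounds the other half. Summing over $k$ and using \eqref{eq:pi},
\[
p_1\le\P(\zeta>c_1r)+\exp\big(1-ce^{cmr^2}\big)\le Ce^{-cmr^2}.
\]
This proves the two-sided bound. The criterion follows because $T\to\infty$ if and only if $mt^2\to\infty$. \qed

\begin{proof}[Proof of Corollary~\ref{cor:bounded}]
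The two-sided bound follows from Theorems~\ref{thm:weights}--\ref{thm:mono} and the inequality $\Delta\le w_1^{\gamma-1}\le(B/A)^{m-l}n^{1-\gamma}$.

Suppose $m\le(1-\epsilon)m_*$. Bounded $m$ is covered by the bound just proved, so by passing to subsequences we may assume $m\to\infty$. Fix $r>0$ with $(1-\epsilon)\jmath(e^{-r}A/B)<\jmath(A/B)$. Then
\[
\sum_ke^{-\cJ(e^{-r}\lambda_k/\lambda_1)}\ge n\,e^{-m\jmath(e^{-r}A/B)-O(1)}\to\infty .
\]
So $t\ge r$ eventually, and Theorem~\ref{thm:all} applies.

Suppose $m\ge(1+\epsilon)m_*$. Fix $r>0$ with $e^rA/B<1$ and $(1+\epsilon)\jmath(e^rA/B)>\jmath(A/B)$. With probability tending to one, $\zeta\le c_1r$. On that event, Lemma~\ref{lem:compare}(c) and \eqref{eq:chernoff} give $n\,h(A\U/B)\le ne^{-m\jmath(e^rA/B)}\to0$. By \eqref{eq:pi}, $p_1\to1$.
\end{proof}

\section{Discussion}\label{sec:discuss}

For an odd number of labelers following a Luce model, Theorem~\ref{thm:all} says exactly when NLHF produces a mixed policy with high probability. With a fixed panel, the only obstruction is a response that carries a nonvanishing share of $\sum_k\lambda_k^l$. With a growing panel, bounded weights suffice up to a sharp threshold of order $\log n$.

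The estimates are asymptotically exact for fixed $m$ with arbitrary weights, and for equal weights with arbitrary $m$. When $m$ grows and the weights are unequal, Theorem~\ref{thm:all} determines the exponent only up to a constant factor. We have not found the sharp exponent in that generality. It would also be interesting to extend Theorem~\ref{thm:mono} to other random utility models, and the Smith set estimates of \citet{berchenko} to unequal weights.

\begin{thebibliography}{99}\small
\bibitem[Bahadur and Ranga Rao(1960)]{bahadur} R.~R. Bahadur and R.~Ranga Rao. On deviations of the sample mean. \emph{Ann. Math. Statist.}, 31:1015--1027, 1960.
\bibitem[Berchenko and Liu(2026)]{berchenko} Z.~Berchenko and K.~Liu. On the cardinality of the Smith set under impartial culture with many alternatives. arXiv:2610.03814, 2026.
\bibitem[Darroch(1964)]{darroch} J.~N. Darroch. On the distribution of the number of successes in independent trials. \emph{Ann. Math. Statist.}, 35:1317--1321, 1964.
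\bibitem[Feller(1971)]{feller} W.~Feller. \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed. Wiley, 1971.
\bibitem[Jogdeo and Samuels(1968)]{jogdeo} K.~Jogdeo and S.~M. Samuels. Monotone convergence of binomial probabilities and a generalization of Ramanujan's equation. \emph{Ann. Math. Statist.}, 39:1191--1195, 1968.
\bibitem[Kim and Shin(2026)]{kim} S.~Kim and H.~Shin. Kelly's conjectures on Condorcet winner probabilities for odd electorates. arXiv:2610.29904, 2026.
\bibitem[Liu et~al.(2025)]{liu} K.~Liu, Q.~Long, Z.~Shi, W.~J. Su, and J.~Xiao. Statistical impossibility and possibility of aligning LLMs with human preferences: From Condorcet paradox to Nash equilibrium. arXiv:2503.10990, 2025. Accepted in \emph{Ann. Statist.}
\bibitem[May(1971)]{may} R.~M. May. Some mathematical remarks on the paradox of voting. \emph{Behavioral Science}, 16:143--151, 1971.
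\bibitem[Munos et~al.(2024)]{munos} R.~Munos et~al. Nash learning from human feedback. In \emph{ICML}, 2024.
\bibitem[Ouyang et~al.(2022)]{ouyang} L.~Ouyang et~al. Training language models to follow instructions with human feedback. In \emph{NeurIPS}, 2022.
\bibitem[Pitman(1997)]{pitman} J.~Pitman. Probabilistic bounds on the coefficients of polynomials with only real zeros. \emph{J. Combin. Theory Ser. A}, 77:279--303, 1997.
\bibitem[Pittel(2025)]{pittel} B.~Pittel. On likelihood of a Condorcet winner for uniformly random and independent voter preferences. arXiv:2506.20613, 2025.
\bibitem[Sauermann(2022)]{sauermann} L.~Sauermann. On the probability of a Condorcet winner among a large number of alternatives. arXiv:2203.13713, 2022.
\bibitem[Tsetlin et~al.(2003)]{tsetlin} I.~Tsetlin, M.~Regenwetter, and B.~Grofman. The impartial culture maximizes the probability of majority cycles. \emph{Soc. Choice Welf.}, 21:387--398, 2003.
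\end{thebibliography}

\appendix
\section{Proofs of Auxiliary Lemmas}

\subsection{Proof of Lemma~\ref{lem:slice}}
Let $g_r$ be the density of a sum of $r$ independent uniform variables on $(0,1)$. The local limit theorem for densities \citep[Section XV.5]{feller} gives $\sup g_r\le C/\sqrt r$ and $|\Sigma|=g_m(l)\sim\sqrt{6/(\pi m)}$. Since $g_m(l)>0$ for every $m\ge3$, we have $|\Sigma|\asymp m^{-1/2}$.

Split the coordinates into three blocks, each of size at least $\lfloor m/3\rfloor\ge m/5$. If a block of size $r$ is omitted, the remaining coordinates of $Z$ have joint density at most $\sup g_r/g_m(l)\le C$ on the unit cube. So the expectation of a nonnegative function of at most two blocks is at most $C$ times its value for independent uniform variables.

Factor $\Pi=\Pi_1\Pi_2\Pi_3$ according to the blocks. The inequality of arithmetic and geometric means gives $\Pi^{5/4}\le\frac13\sum_{a<b}(\Pi_a\Pi_b)^{15/8}$. Since $l\ge2$ and $m\le2l$,
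\[
\E\,\Pi(Z)^{5/4}\le C\Big(1-\frac{15}{8l}\Big)^{-2l}\le C .
\]

Let $\hat F$ be the empirical distribution function of a block of size $r$. For every admissible $\varphi$, the average over that block differs from $\int_0^1\varphi$ by at most $2\int_0^1|\hat F(s)-s|(1-s)^{-1}\dd s$. For independent uniform variables, this bound has mean at most $2r^{-1/2}\int_0^1\sqrt{s/(1-s)}\dd s$. Combining the three blocks completes the proof. \qed

\subsection{Proof of Lemma~\ref{lem:compare}}
Let $F(u)=1-e^{-u}$, let $\hat F$ be the empirical distribution function of $U_1,\dots,U_m$, and define
\[
\zeta=\int_0^\infty|\hat F(u)-F(u)|\max\{1,1/u\}\dd u .
\]

(a) The bound $\E|\hat F-F|\le\sqrt{F(1-F)/m}$ gives $\E\zeta\le C/\sqrt m$. Put $\chi(u)=\int_1^u\max\{1,1/v\}\dd v$, and note that $\E e^{|\chi(U)|/2}<\infty$. Replacing $U_j$ by $U_j'$ changes $\zeta$ by at most $|\chi(U_j)-\chi(U_j')|/m$. The Doob martingale differences $\zeta_j$ of $\zeta$ therefore satisfy $|\zeta_j|\le(|\chi(U_j)|+\E|\chi(U)|)/m$. It follows that
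\[
\E\big[e^{s\zeta_j}\mid U_1,\dots,U_{j-1}\big]\le e^{Cs^2/m^2}\qquad(|s|\le cm).
\]
Chernoff's bound gives $\P(\zeta>\E\zeta+r)\le e^{-cmr^2}$ for $0\le r\le1$. This implies (a) for any absolute constant $c_1\in(0,1]$.

(b) Put $\rho=e^\theta-1$. Then
\[
u\,\partial_u\varphi_{\theta,a}(u)=a\,\partial_a\varphi_{\theta,a}(u)=\frac{\rho\,au\,e^{-au}}{1+\rho(1-e^{-au})}.
\]
Since $aue^{-au}\le1-e^{-au}\le au$, this quantity lies between $\frac12e^{-au}\min\{1,\rho au\}$ and $\min\{1,\rho au\}$. Integrating the lower bound over $1\le u\le2$ against $e^{-u}\dd u$ gives $a\,\partial_a\Phi_\theta(a)\ge c_0\beta(\theta,a)$ for $a\le1$, with some absolute $c_0\in(0,1]$. As $\beta$ is nondecreasing in $a$, (b) follows.

(c) The upper bound above gives $|\partial_u\varphi_{\theta,a}(u)|\le\beta(\theta,a)\max\{1,1/u\}$. Integrating by parts,
\[
\Big|\frac1m\sum_j\varphi_{\theta,a}(U_j)-\Phi_\theta(a)\Big|\le\beta(\theta,a)\,\zeta\qquad\text{for all $\theta$ and $a$}.
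\]
Take $c_1=c_0/e$ and suppose $\zeta\le c_1r$. If $ae^r\le1$, then (b) shows that the empirical average is at most $\Phi_\theta(ae^r)$. If $a\le1$ and $r\le1$, then (b) and $\beta(\theta,ae^{-r})\ge\beta(\theta,a)/e$ show that it is at least $\Phi_\theta(ae^{-r})$. Since $\hat J(a)=\max_{\theta\ge0}\{l\theta-\sum_j\varphi_{\theta,a}(U_j)\}$, maximizing over $\theta$ proves (c). \qed

\end{document}
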